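\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\des}{des}

\begin{document}
\title{Simplicial Complexes of $t$-Stack-Sortable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona considered whether there is a simplicial complex whose $k$-element faces correspond, for every $k$, to the $t$-stack-sortable permutations of length $n$ with $k$ descents. He showed that there is one when $t\leq 2$. We prove that such a complex exists for $t=3$ and $t=4$ and every $n$. The proof tracks each descent through successive passes of the stack and shows how to delete one descent while keeping all the others. For each $t\geq 5$, we prove that such a complex exists for all sufficiently large $n$. Here we verify the Kruskal--Katona inequalities directly, although no formula for the numbers involved is known. For each $t\geq 5$, finitely many values of $n$ are left undecided.
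\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Stack-Sorting and Simplicial Complexes}
In this article, a \emph{permutation} is a word whose entries are distinct positive integers, and $S_n$ consists of the permutations with entry set $[n]=\{1,\ldots,n\}$. After inserting or deleting entries, we relabel them in an order-preserving way whenever convenient. If $\pi_i>\pi_{i+1}$, then $i$ is a \emph{descent} of $\pi$ with \emph{top} $\pi_i$ and \emph{bottom} $\pi_{i+1}$. We write $\des(\pi)$ for the number of descents. An entry is a \emph{right-to-left minimum} if all later entries are larger.

West's stack-sorting map $s$ \cite{West} is a deterministic form of a procedure of Knuth \cite{Knuth}. It reads a permutation from left to right. The next entry is pushed onto the stack if the stack is empty or has a larger entry on top. In every other situation, the top of the stack is popped and appended to the output. For instance, $s(2517463)=2154367$.

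\begin{definition}
Let $\mathcal W_t(n)$ be the set of $\sigma\in S_n$ for which $s^t(\sigma)$ is increasing; these permutations are called \emph{$t$-stack-sortable}. Let $W_t(n,k)$ count those with $k$ descents, and put
\[W_{t,n}(x)=\sum_{k=0}^{n-1}W_t(n,k)x^k.\]
\end{definition}

The numbers $W_t(n,k)$ are Eulerian numbers when $t\geq n-1$ and Narayana numbers when $t=1$. In particular,
\begin{equation}\label{EqNarayana}
W_t(n,k)\geq W_1(n,k)=\frac1n\binom nk\binom n{k+1}.
\end{equation}
B\'ona \cite{BonaSymmetry} showed that the coefficients of $W_{t,n}(x)$ are symmetric and unimodal. We will need the following refinement. A \emph{double descent} of $\sigma\in S_n$ is an index $i\in[n-1]$ with $\sigma_{i-1}>\sigma_i>\sigma_{i+1}$, where $\sigma_0=\infty$.

\begin{theorem}[Br\"and\'en \cite{BrandenActions}]\label{ThmGamma}
Fix $t$, and let $\gamma_{n,j}$ count the elements of $\mathcal W_t(n)$ with $j$ descents and no double descents. Then
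\[W_{t,n}(x)=\sum_{0\leq j\leq (n-1)/2}\gamma_{n,j}\,x^j(1+x)^{n-1-2j}.\]
\end{theorem}

\begin{definition}
A \emph{simplicial complex} is a nonempty finite family $\Delta$ of finite sets that is closed under taking subsets. An \emph{$f$-polynomial} is a polynomial of the form $\sum_{F\in\Delta}x^{|F|}$ for some simplicial complex $\Delta$.
\end{definition}

Gasharov \cite{Gasharov} proved that the Eulerian polynomials are $f$-polynomials. B\'ona took up the analogous question for stack-sorting. He worked with ascents, which is equivalent by the symmetry mentioned above.

\begin{question}[\cite{BonaSimplicial,BonaSurvey}]\label{Quest}
Is $W_{t,n}(x)$ an $f$-polynomial for all $t,n\geq 1$?
\end{question}

The answer is positive for $t\leq 2$; B\'ona's construction \cite{BonaSimplicial} relies on the correspondence between $2$-stack-sortable permutations and $\beta(1,0)$-trees. To our knowledge, the question has remained open for every fixed $t\geq 3$, even for large $n$.

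There is also a connection with zeros of polynomials. B\'ona \cite{BonaSymmetry} conjectured that $W_{t,n}(x)$ is real-rooted, and Bell and Skandera \cite{BellSkandera} asked whether every real-rooted polynomial with positive integer coefficients and constant term $1$ is an $f$-polynomial (see also \cite{MuWelker}). Br\"and\'en \cite{BrandenPolya} proved real-rootedness for $t=2$, but it has not been proved for any fixed $t\geq 3$. Our arguments make no use of zeros.

\subsection{Summary of Main Results}
Our first theorem settles the first two open cases of Question~\ref{Quest}.

\begin{theorem}\label{ThmSmall}
If $t\leq 4$, then $W_{t,n}(x)$ is an $f$-polynomial for every $n\geq 1$.
\end{theorem}

Our second theorem applies to any number of passes.

\begin{theorem}\label{ThmLarge}
For every $t\geq 1$, there is an integer $n_0(t)$ such that $W_{t,n}(x)$ is an $f$-polynomial for every $n\geq n_0(t)$.
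\end{theorem}

These results fall short of a complete answer to Question~\ref{Quest}. We do not decide the cases with $t\geq 5$ and $n<n_0(t)$, and our proof gives no explicit value of $n_0(t)$.

Section~\ref{Sec:Criteria} records two ways of recognizing an $f$-polynomial. In Section~\ref{Sec:Arcs}, we encode a $t$-stack-sortable permutation by $t$ families of intervals, one for each pass. Section~\ref{Sec:Deletion} uses this encoding to prove a deletion lemma, from which Theorem~\ref{ThmSmall} follows. In Section~\ref{Sec:Cores}, we remove the entries of a permutation that play no role in its sorting, and we describe what remains when there are few descents. Section~\ref{Sec:Long} proves Theorem~\ref{ThmLarge}, and Section~\ref{Sec:Open} lists some problems.

\section{Two Criteria for $f$-Polynomials}\label{Sec:Criteria}

The \emph{shadow} of a family of $(k+1)$-sets is the family of all $k$-sets contained in its members. Order the sets of positive integers of each size colexicographically.

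\begin{theorem}[Kruskal \cite{Kruskal}, Katona \cite{Katona}]\label{ThmKK}
Among all families of $(k+1)$-sets of a given cardinality, the initial segment has a shadow of minimum size. This shadow is itself an initial segment.
\end{theorem}

Let $f=\sum f_kx^k$ have nonnegative integer coefficients, with $f_0=1$. Let $\Delta(f)$ consist of the first $f_k$ sets of size $k$, for all $k$. By Theorem~\ref{ThmKK}, $f$ is an $f$-polynomial if and only if $\Delta(f)$ is a simplicial complex. Our first criterion is standard; compare \cite{MuWelker}. Inequalities between polynomials are meant coefficientwise.

\begin{lemma}\label{LemCone}
If $g$ and $h$ are $f$-polynomials and $h\leq g$, then $g+xh$ is an $f$-polynomial.
\end{lemma}

\begin{proof}
Since $\Delta(h)\subseteq\Delta(g)$, the family $\Delta(g)\cup\{F\cup\{0\}:F\in\Delta(h)\}$ is a simplicial complex.
\end{proof}

Say that $f$ is \emph{admissible at $k$} if there is an integer $y>k$ such that
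\begin{equation}\label{EqAdm}
\left\lceil f_{k+1}\Big/\binom y{k+1}\right\rceil\binom yk\leq f_k.
\end{equation}
Since $\lceil z\rceil\leq z+1$, a sufficient condition for \eqref{EqAdm} is
\begin{equation}\label{EqAdm2}
\frac{k+1}{y-k}f_{k+1}+\binom yk\leq f_k.
\end{equation}

\begin{lemma}\label{LemAdm}
If $f$ is admissible at $k$ whenever $1\leq k<\deg f$, then $f$ is an $f$-polynomial.
\end{lemma}

\begin{proof}
Take $\lceil f_{k+1}/\binom y{k+1}\rceil$ disjoint sets of size $y$, and choose $f_{k+1}$ of their $(k+1)$-subsets. By \eqref{EqAdm}, the shadow of this family has at most $f_k$ members. Theorem~\ref{ThmKK} now shows that $\Delta(f)$ is a simplicial complex.
\end{proof}

\section{Arcs and Hooks}\label{Sec:Arcs}

A \emph{stack word} is a sequence of $n$ pushes and $n$ pops in which no prefix has more pops than pushes. Suppose an entry enters the stack at the $p^\text{th}$ push and leaves at the $v^\text{th}$ pop, and suppose $\ell$ other entries enter and leave in the meantime. If $\ell\geq 1$, we call the entry \emph{delayed}, and we assign to it the \emph{arc} $[p,p+\ell]$ and the \emph{hook} $[v-\ell,v]$. Both intervals have \emph{length} $\ell$, and we write $|\alpha|$ for the length of an arc $\alpha$. Thus, arcs refer to positions in the input, while hooks refer to positions in the output.

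The arcs of a stack word are intervals in $[n]$ of positive length, any two of them are nested or disjoint, and their left endpoints are distinct. Call any family with these properties an \emph{arc system}. Every arc system comes from exactly one stack word: just before the $p^\text{th}$ push, one pops all entries except those whose arcs contain $p$. A \emph{hook system} is defined in the same way, but with distinct right endpoints. By reversing time, we see that every hook system also comes from exactly one stack word. We may therefore speak of the hooks of an arc system, and we may specify an arc system by giving its hooks.

The following facts are immediate from the definitions.
\begin{itemize}
\item Two arcs are nested if and only if their hooks are nested. An arc $[p,e]$ that is properly contained in exactly $h$ arcs has the hook $[p-h,e-h]$.
\item Listing the arcs by increasing left endpoint is the same as listing their hooks by increasing left endpoint, with ties broken by decreasing length.
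\item Call an arc $[p,e]$ and its hook $[b,v]$ \emph{active} if the $p^\text{th}$ push immediately follows a pop. This happens if and only if $p>1$ and no arc starts at $p-1$. It also happens if and only if $b>1$ and $[b,v]$ is the longest hook starting at $b$.
\end{itemize}

For $\pi\in S_n$, let $A(\pi)$ be the arc system of the stack word that $s$ uses on $\pi$. The delayed entries are the descent tops. The arc starting at a descent $p$ is the longest interval $[p,e]$ on which $\pi_p$ is the largest entry.

\begin{definition}
An arc system $A$ \emph{supports} an arc system $A'$ if, for every arc $[q,e]\in A'$, there is a hook $[q+1,v]$ of $A$ with $v>e$. In this case, the longest hook of $A$ starting at $q+1$ is active. We say $[q,e]$ is \emph{attached} to this hook and to the corresponding arc of $A$.
\end{definition}

The next lemma is a reformulation of Defant's description of stack-sorting preimages by valid hook configurations \cite{DefantPostorder}. We prove the version we need.

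\begin{lemma}\label{LemSupport}
Let $\pi\in S_n$, and let $A$ be an arc system. There is a permutation $\sigma$ with $s(\sigma)=\pi$ and $A(\sigma)=A$ if and only if $A$ supports $A(\pi)$. Such a $\sigma$ is unique.
\end{lemma}

\begin{proof}
The only candidate is the permutation $\sigma$ that the stack word of $A$ transforms into $\pi$. This word is the one that $s$ uses on $\sigma$ exactly when two conditions hold. First, every delayed entry exceeds the entries pushed during its stay. Second, whenever a pop is immediately followed by a push, the popped entry is smaller than the pushed entry.

For $q\in[n-1]$, let $v(q)$ be the right endpoint of the longest hook of $A$ starting at $q+1$, or let $v(q)=q+1$ if there is no such hook. The two conditions together are equivalent to the following:
\begin{enumerate}
\item[(a)] $\pi_v=\max\{\pi_b,\ldots,\pi_v\}$ for every hook $[b,v]$ of $A$;
\item[(b)] $\pi_q<\pi_{v(q)}$ for every $q\in[n-1]$.
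\end{enumerate}
Indeed, if a push immediately follows the $q^\text{th}$ pop, then the pushed entry is $\pi_{v(q)}$. Otherwise, $v(q)=q+1$ is the right endpoint of a hook, and (b) follows from (a) for this $q$.

If (b) holds and $[q,e]\in A(\pi)$, then $v(q)>e\geq q+1$. Hence $A$ supports $A(\pi)$.

Conversely, suppose $A$ supports $A(\pi)$. If (a) fails for $[b,v]$, then the maximum occurs at some $q\in[b,v-1]$, and the arc of $A(\pi)$ starting at $q$ contains $v$. Then $A$ has a hook $[q+1,v']$ with $b<q+1\leq v<v'$, which is impossible in a hook system. Thus (a) holds. If $q$ is not a descent of $\pi$, then (a) gives $\pi_q<\pi_{q+1}\leq\pi_{v(q)}$. If $[q,e]\in A(\pi)$, then $e+1\leq v(q)$, so (a) gives $\pi_q<\pi_{e+1}\leq\pi_{v(q)}$. This proves (b).
\end{proof}

\begin{corollary}\label{CorChain}
The map $\sigma\mapsto(A(\sigma),A(s(\sigma)),\ldots,A(s^{t-1}(\sigma)))$ is a bijection from $\mathcal W_t(n)$ to the set of sequences $(A_1,\ldots,A_t)$ of arc systems in which $A_j$ supports $A_{j+1}$ for all $j<t$. Moreover, $\des(s(\sigma))\leq\des(\sigma)=|A(\sigma)|$ for every permutation $\sigma$.
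\end{corollary}

\begin{proof}
Start with the increasing permutation, whose arc system is empty, and apply Lemma~\ref{LemSupport} $t$ times. The inequality holds because distinct arcs are attached to distinct hooks.
\end{proof}

The last arc system in such a sequence can be recorded without reference to positions. A \emph{weighting} of an arc system $A$ is a function $\omega:A\to\mathbb Z_{\geq 0}$ that vanishes on the inactive arcs and satisfies
\begin{equation}\label{EqWeight}
\sum_{\beta\in A,\ \beta\subseteq\alpha}\omega(\beta)\leq|\alpha|\qquad\text{for every }\alpha\in A.
\end{equation}

\begin{lemma}\label{LemWeight}
The arc systems supported by $A$ are in bijection with the weightings of $A$. The empty system corresponds to the zero weighting.
\end{lemma}

\begin{proof}
We go through the arcs $\alpha\in A$ by decreasing left endpoint and decide which arc, if any, to attach to $\alpha$. Call a position $i$ \emph{covered} if $q\leq i<e$ for some arc $[q,e]$ chosen so far.

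Let $[b,v]$ be the hook of $\alpha$. If $\alpha$ is active, the candidates are the intervals $[b-1,e]$ with $b\leq e<v$. All arcs chosen so far start to the right of $b-1$. Hence a candidate is nested with or disjoint from each of them exactly when $e$ is uncovered. Put $\omega(\alpha)=0$ if nothing is attached to $\alpha$. Otherwise, let $\omega(\alpha)$ be the rank of $e$ among the uncovered positions in $[b,v-1]$. The new arc covers exactly $\omega(\alpha)$ new positions, namely $b-1$ and the uncovered positions in $[b,e-1]$.

If $\beta\subsetneq\alpha$ is active, then its hook starts after $b$ and ends before $v$, so the positions newly covered at $\beta$ lie in $[b,v-1]$. If $\beta$ is to the right of $\alpha$, none of them do. Consequently, when we reach $\alpha$, the number of uncovered positions in $[b,v-1]$ is
\[|\alpha|-\sum_{\beta\subsetneq\alpha}\omega(\beta).\]
This number is nonnegative, which gives \eqref{EqWeight} for inactive $\alpha$. For active $\alpha$, the available values of $\omega(\alpha)$ are exactly those permitted by \eqref{EqWeight}.
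\end{proof}

\section{The Deletion Lemma}\label{Sec:Deletion}

Fix $n$ and $t\leq 4$. By Corollary~\ref{CorChain} and Lemma~\ref{LemWeight}, we can identify an element of $\mathcal W_4(n)$ with a quadruple $(A_1,A_2,A_3,\omega)$ in which $A_1$ supports $A_2$, $A_2$ supports $A_3$, and $\omega$ is a weighting of $A_3$.

Each hook $[b,v]$ of $A_1$ may have an arc $\alpha_2\in A_2$ attached to it, and $\alpha_2$ may in turn have an arc $\alpha_3\in A_3$ attached to it. We record this information in the \emph{letter}
\[(b,v,\ell_2,\ell_3,\ell_4)=(b,v,|\alpha_2|,|\alpha_3|,\omega(\alpha_3)),\]
where coordinates referring to missing arcs are $0$. Order all letters lexicographically according to $(b,-v,-\ell_2,\ell_3,\ell_4)$. The \emph{code} of a permutation is the word formed by its letters in increasing order.

The code determines the permutation, and its length is the number of descents. The arcs of each $A_j$ appear in the code in order of their left endpoints. A permutation lies in $\mathcal W_t(n)$ exactly when $\ell_j=0$ for all $j>t$ in each of its letters. Let $\mathcal L$ be the set of codes of elements of $\mathcal W_t(n)$.

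We need one more notion. Given a hook system $T$, discard the right endpoints of its hooks from $[n]$, and group the remaining positions according to the set of hooks of $T$ that contain them. Call the resulting classes the \emph{regions} of $T$. For $i<j$, the following are equivalent:
\begin{enumerate}
\item[(R1)] $i$ and $j$ lie in the same region of $T$;
\item[(R2)] $[i,j]$ can be added to $T$ as a new member of a hook system, and it is not longer than any hook of $T$ starting at $i$.
\end{enumerate}
Indeed, both say that every $[b,v]\in T$ is disjoint from $[i,j]$, or satisfies $b\leq i<j<v$, or satisfies $i<b<v<j$. The independence of the choices made in different regions is the mechanism behind Defant's fertility formulas \cite{DefantPostorder} and decomposition lemma \cite{DefantCounting}. We use it in the last step of the following proof.

\begin{lemma}[Deletion Lemma]\label{LemDeletion}
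For every word $u$ and every letter $c$, there is a length-preserving injection
\[\{w:ucw\in\mathcal L\}\longrightarrow\{w':uw'\in\mathcal L\text{ and every letter of }w'\text{ is greater than }c\}.\]
\end{lemma}

\begin{proof}
Let $c=(b,v,\ell_2,\ell_3,\ell_4)$, and let $(A_1,A_2,A_3,\omega)$ have code $ucw$.

\smallskip
\noindent\emph{Step 1: the third and fourth passes.}
If $c$ has an arc in $A_3$, delete it and restrict $\omega$ to the remaining arcs. Active arcs remain active, and the sums in \eqref{EqWeight} do not increase, so the restriction is a weighting. The only effect on the code is to replace $c$ by $(b,v,\ell_2,0,0)$.

If $\ell_2=0$, we finish by deleting $[b,v]$ from the hook system of $A_1$. Nothing is attached to this hook, so all attachments persist, and we take $w'=w$.

From now on, assume $\ell_2>0$. Let $\alpha=[b-1,e]$ be the arc of $A_2$ attached to $[b,v]$, so that $b\leq e<v$. Since $[b,v]$ is active, all hooks belonging to $u$ start before $b$. Each of them ends either before $b$ or after $v$.

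\smallskip
\noindent\emph{Step 2: the second pass.}
Delete the hook of $\alpha$ from the hook system of $A_2$, and let $A_2'$ be the resulting arc system. After Step 1, nothing is attached to the deleted hook. Thus $A_2'$ supports the modified $A_3$, with the same attachments. In terms of arcs, we have deleted $\alpha$ and moved every arc inside $\alpha$ one unit to the left. The arcs belonging to $u$ start before $\alpha$, so they do not move.

\smallskip
\noindent\emph{Step 3: the tied hooks.}
Call a hook of $A_1$ belonging to $w$ \emph{tied} if an arc of $A_2$ is attached to it, and \emph{loose} otherwise. Tied hooks are active, so they start after $b$. Define an increasing map on $\{b+1,\ldots,n\}$ by
\[\theta(i)=\begin{cases}i-1,&\text{if }i\leq e;\\ i,&\text{if }i>e.\end{cases}\]
Replace every tied hook $[b',v']$ by $[\theta(b'),\theta(v')]$.

Let $[b'-1,e']$ be the arc attached to $[b',v']$. If it lies to the right of $\alpha$, then neither it nor the hook has moved. If it lies inside $\alpha$, then $b'\leq e$, and the arc has become $[b'-2,e'-1]$. The hook has become $[b'-1,\theta(v')]$, where $\theta(v')\geq v'-1>e'-1$. In both cases, the new hook starts one unit after the new arc starts and ends beyond it, as the definition of support requires.

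Let $T$ consist of the hooks of $A_1$ belonging to $u$, the hook $[b,v]$, and the original tied hooks. Let $T'$ consist of the hooks belonging to $u$ and the new tied hooks. Because $\theta$ is increasing and moves points only within $[b,v]$, the family $T'$ is a hook system.

\smallskip
\noindent\emph{Step 4: the loose hooks.}
Let $P$ be the set of positions in $[b,n]$ that are not right endpoints of hooks of $T$. Every hook of $T$ starting in $[b,n]$ is active in $A_1$. Hence every loose hook satisfies (R2), so its endpoints lie in $P$ and in a common region of $T$.

Let $R$ be the region of $T$ containing $b$. It consists of the positions in $[b,v-1]$ that lie in no tied hook. Define $\varphi$ on $P$ as follows. On $P\setminus R$, let $\varphi=\theta$. On $R$, let $\varphi$ be the increasing bijection
\[R\longrightarrow\theta(R\setminus\{b\})\cup\{v\}.\]
The map $\varphi$ is injective because $v\notin P$. The map $\theta$ respects membership in the tied hooks and in the hooks belonging to $u$. The position $v$ lies in no tied hook, and it lies in the same hooks belonging to $u$ as the points of $R$. It follows that $\varphi$ sends points in a common region of $T$ to points in a common region of $T'$, in the same order.

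Replace every loose hook $[i,j]$ by $[\varphi(i),\varphi(j)]$. Each new loose hook satisfies (R2) with respect to $T'$, and their right endpoints are distinct. Any two of them are nested or disjoint. This is clear if both come from $R$ or if neither does, since $\varphi$ is increasing on $R$ and on $P\setminus R$. Suppose exactly one comes from $R$. The other lies either to the right of $v$ or inside a tied hook contained in $[b,v]$. In the first case, the two images are disjoint. In the second case, the new tied hook contains one image and neither endpoint of the other, so the images are nested or disjoint.

Thus $T'$ and the new loose hooks form the hook system of an arc system $A_1'$. By (R2), every hook that had an attached arc is still the longest hook with its left endpoint. Step 3 therefore shows that $A_1'$ supports $A_2'$, with corresponding attachments.

\smallskip
We have produced a quadruple in which the letters of $u$ are unchanged. Each letter of $w$ has kept its last three coordinates, so the new code lies in $\mathcal L$. The hook of such a letter now starts after $b$, or is $[b,v']$ with $v'<v$, or is a loose hook equal to $[b,v]$. In each case, the letter is greater than $c$; in the last case, this uses $\ell_2>0$. The new code is therefore of the form $uw'$, with $w'$ as required.

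Finally, $u$, $c$, and $w'$ determine $w$. Applying $\theta^{-1}$ recovers the tied hooks. These determine $T$ and $\varphi$, and applying $\varphi^{-1}$ recovers the loose hooks.
\end{proof}

\begin{example}
Let $\sigma=2517463$. The hooks of $A(\sigma)$ are $[2,3],[4,7],[5,6]$, and the arcs of $A(s(\sigma))=A(2154367)$ are $[1,2],[3,5],[4,5]$. The code of $\sigma$ is
\[(2,3,1,0,0)\,(4,7,2,0,0)\,(5,6,1,0,0).\]
When we delete the middle letter, the arc $[4,5]$ becomes $[3,4]$, and the tied hook $[5,6]$ becomes $[4,6]$. The result is $(2,3,1,0,0)\,(4,6,1,0,0)$, which is the code of $2416357$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{ThmSmall}]
Taking $w$ to be empty in Lemma~\ref{LemDeletion} shows that $\mathcal L$ is closed under taking prefixes. For $u\in\mathcal L$, let
\[F_u=\sum_{w:\,uw\in\mathcal L}x^{|w|},\]
where $|w|$ is the length of $w$. We show by downward induction on $|u|$ that $F_u$ is an $f$-polynomial.

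Let $c_1<\cdots<c_m$ be the letters $c$ with $uc\in\mathcal L$, and put $Q_i=1+x\sum_{j>i}F_{uc_j}$. Then $Q_m=1$, $Q_0=F_u$, and
\[Q_{i-1}=Q_i+xF_{uc_i}.\]
Lemma~\ref{LemDeletion} says that $F_{uc_i}\leq Q_i$. By induction, each $F_{uc_i}$ is an $f$-polynomial. Lemma~\ref{LemCone} now shows in turn that $Q_{m-1},\ldots,Q_0$ are $f$-polynomials. When $u$ is empty, $F_u=W_{t,n}(x)$.
\end{proof}

\section{Cores of $t$-Stack-Sortable Permutations}\label{Sec:Cores}

Now let $t$ be arbitrary, and put $r=t+1$.

\begin{definition}
Write $\sigma\in S_n$ as a concatenation $LBM$ with $B$ nonempty. We call $B$ a \emph{free block} if its entries form a set of consecutive integers, all entries of $M$ are larger than these, and $L$ is empty or ends with an entry smaller than these. An entry is \emph{free} if it is a free block by itself. A \emph{core} is a $t$-stack-sortable permutation with no free entries.
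\end{definition}

An entry is free exactly when it is a right-to-left minimum and is not a descent bottom. Once the values of a free block are chosen, its position is forced: it immediately follows the last smaller entry, or comes first if there is none. Thus there are exactly $m+1$ ways to insert a given pattern as a free block into an element of $S_m$.

\begin{lemma}\label{LemFree}
Let $B$ be a free block of $\sigma=LBM$. Then $\sigma$ is $t$-stack-sortable if and only if both $B$ and $LM$ are. Moreover, $\des(\sigma)=\des(B)+\des(LM)$, and an entry outside $B$ is free in $\sigma$ if and only if it is free in $LM$.
\end{lemma}

\begin{proof}
Deleting $B$ does not change which other entries are right-to-left minima or descent bottoms, and the first entry of $B$ is not a descent bottom. This proves the last sentence.

Call an entry outside $B$ \emph{low} or \emph{high} according as it is smaller or larger than the entries of $B$. Run the stack on $LBM$ and on $LM$. In both runs, after $L$ has been read, all low entries still in the stack are popped. Let $L'$ be the output at this point; it is empty or ends with a low entry. In the first run, the stack next outputs $s(B)$ without disturbing any high entry. From then on, the two runs agree. Hence
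\[s(LBM)=L's(B)M'\quad\text{and}\quad s(LM)=L'M',\]
and $s(B)$ is a free block of $s(\sigma)$. By induction, $s^t(B)$ is a free block of $s^t(\sigma)$ whose deletion leaves $s^t(LM)$. The first assertion follows.
\end{proof}

Let $N(k,m)$ be the number of cores of length $m$ with $k$ descents. Deleting the free entries from an element of $\mathcal W_t(n)$ leaves a core, and the original permutation is determined by this core and the set of deleted values. Every core and every set of values of the right size can occur. Therefore
\begin{equation}\label{EqCore}
W_t(n,k)=\sum_{m}N(k,m)\binom nm.
\end{equation}

We will also use a crude bound.

\begin{lemma}\label{LemCrude}
At most $4^{tm}$ elements of $S_m$ occur as patterns in $t$-stack-sortable permutations.
\end{lemma}

\begin{proof}
Restrict the $t$ stack words to the $m$ entries of an occurrence. We get $t$ words of length $2m$ that transform the pattern into the increasing permutation, and these words determine the pattern.
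\end{proof}

Write a set of $r$ real numbers as $S=\{b<a_t<\cdots<a_1\}$, and use primes for a second such set $S'$. If $b<b'$, we say $S$ and $S'$ are \emph{compatible} when they are disjoint and there is no $i\in[t]$ with
\[b'<a_i<a_i'.\]
Given pairwise compatible sets of positive integers, form their \emph{product} by concatenating the words $a_t\cdots a_1b$ in increasing order of $b$.

\begin{lemma}\label{LemStructure}
A core with $k$ descents has length at most $rk$. Furthermore:
\begin{enumerate}
\item[(i)] If it has length $rk-D$, then it has at least $k-rD$ factors $a_t\cdots a_1b$ such that each $b$ is a right-to-left minimum, $b<a_t<\cdots<a_1$, and the entry sets of these factors are pairwise compatible.
\item[(ii)] The cores of length $rk$ with $k$ descents are exactly the products of partitions of $[rk]$ into $k$ pairwise compatible sets.
\end{enumerate}
\end{lemma}

\begin{proof}
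Say that $a$ \emph{overtakes} $z$ in a pass if $a$ precedes $z$ in the input and follows $z$ in the output. This happens exactly when $a$ is a descent top and $z$ is another entry in its arc. In particular, an entry never overtakes a larger one, and $a$ cannot overtake $z$ when a larger entry lies between them.

Let $\sigma$ be a core with $k$ descents. To each descent, charge the entries of the ascending run ending there that are not right-to-left minima. Also charge its bottom to it if the bottom is a right-to-left minimum. Every entry of $\sigma$ is charged exactly once.

Let $z$ be the smallest entry after a given run. The entries of the run that are not right-to-left minima are those exceeding $z$; call them $a_1>a_2>\cdots$. They remain in increasing order from left to right, so $a_{i+1}$ overtakes $z$ in a later pass than $a_i$ does. Hence there are at most $t$ of them, and each descent is charged at most $r$ entries. This proves the first claim.

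Call a descent \emph{full} if it is charged $r$ entries. These entries then form a factor $a_t\cdots a_1b$ in which $b$ is a right-to-left minimum, and $a_i$ overtakes $b$ exactly in pass $i$.

Suppose $\sigma$ has length $rk-D$, and let $D'\leq D$ be the number of descents that are not full. By Corollary~\ref{CorChain}, the inputs to the $t$ passes have at most $tk$ descents in total. Each of the $t(k-D')$ entries $a_i$ coming from full descents is a descent top in at least one pass. Hence at most $tD'$ of them are descent tops in more than one pass. Discard the full descents containing such an entry. At least $k-rD$ full descents remain.

Suppose two of these have $b<b'<a_i<a_i'$. At the start of pass $i$, the entry $a_i$ still precedes $a_i'$, and $a_i'$ still precedes $b'$. So $a_i$ does not overtake $b'$ in that pass. It is not a descent top in any later pass, so it precedes $b'$ in $s^t(\sigma)$. This contradiction proves (i). Taking $D=0$ proves one direction of (ii).

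Conversely, fix a partition of $[rk]$ into pairwise compatible sets. For $0\leq i\leq t$, define $\pi^{(i)}$ as follows. Call the entries $b,a_1,\ldots,a_i$ of all the sets \emph{settled}, and list them in increasing order. Then insert each word $a_t\cdots a_{i+1}$ immediately before its $b$. Thus $\pi^{(0)}$ is the product, and $\pi^{(t)}$ is increasing.

For $i<t$, the descent tops of $\pi^{(i)}$ are the entries $a_{i+1}$. By compatibility, the entries after $a_{i+1}$ in its arc are the settled entries in $[b,a_{i+1})$ and the unsettled entries of the sets with $b<b'<a_{i+1}$. These are exactly the entries that follow $a_{i+1}$ in $\pi^{(i)}$ and precede it in $\pi^{(i+1)}$. No other pairs change order between $\pi^{(i)}$ and $\pi^{(i+1)}$. Hence $s(\pi^{(i)})=\pi^{(i+1)}$, so the product is $t$-stack-sortable. It has $k$ descents and no free entries.
\end{proof}

Call a core with $k$ descents \emph{full} if it has length $rk$, and let $G_k=N(k,rk)$. Placing one partition to the right of another shows that $G_{k+l}\geq G_kG_l\geq 1$. By Fekete's lemma and Lemma~\ref{LemCrude},
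\begin{equation}\label{EqMu}
\mu:=\lim_{k\to\infty}G_k^{1/k}=\sup_{k\geq 1}G_k^{1/k}
\end{equation}
exists and lies in $[1,\infty)$.

A \emph{leaf} is a free block with the pattern $23\cdots r1$. In a full core, the leaves correspond to the parts of the partition that consist of consecutive integers. The next lemma says that nearly full cores rarely have few leaves. The idea of bounding ratios by counting a local pattern goes back to Kesten's work on self-avoiding walks \cite{Kesten}.

\begin{lemma}\label{LemLeaves}
Let $\lambda=r/(4\mu)$, and let $\eta>0$ be sufficiently small. If $k\geq1$ and $0\leq D\leq\eta k$, then there are at most $2\mu^k2^{-\lambda k/8}$ cores of length $rk-D$ that have $k$ descents and fewer than $\lambda k$ leaves.
\end{lemma}

\begin{proof}
First let $Z_k$ be the number of full cores with $k$ descents and at most $3\lambda k/2$ leaves. Put $j=\lfloor\lambda k/2\rfloor$. Given such a core, choose $j$ of the $rk+1$ gaps in its set of values, and insert a leaf in each. The result is a full core with $k+j$ descents and at most $2\lambda k$ leaves. We can undo this operation once we know which leaves were inserted. By \eqref{EqMu},
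\begin{equation}\label{EqZ}
Z_k\leq\mu^{k+j}\binom{\lfloor2\lambda k\rfloor}{j}\Big/\binom{rk}{j}\leq\mu^{k+j}\left(\frac{2\lambda}{r}\right)^j=\mu^k2^{-j}.
\end{equation}

Now let $\sigma$ be a core as in the statement. Keep $k'=k-rD$ of the factors from Lemma~\ref{LemStructure}(i), and delete the other $E=(r^2-1)D$ entries. By Lemma~\ref{LemStructure}(ii), the result is a full core $\tau$. A leaf of $\tau$ is also a leaf of $\sigma$, unless a deleted entry immediately precedes it or has a value between two of its values. Hence $\tau$ has fewer than $\lambda k+2E$ leaves. For small $\eta$, we have $k'\geq k/2$ and $\lambda k+2E\leq3\lambda k'/2$.

The core $\sigma$ is determined by $\tau$ and by the positions, values, and pattern of the deleted entries. By Lemma~\ref{LemCrude} and \eqref{EqZ}, the number of choices for $\sigma$ is at most
\[Z_{k'}\binom{rk}{E}^24^{tE}\leq2\mu^k2^{-\lambda k/4}\binom{rk}{E}^24^{tE}.\]
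Since $E\leq r^2\eta k$, we have $\binom{rk}{E}^24^{tE}\leq2^{\lambda k/8}$ when $\eta$ is small.
\end{proof}

\section{Long $t$-Stack-Sortable Permutations}\label{Sec:Long}

In view of Theorem~\ref{ThmSmall}, we fix $t\geq5$, so $r\geq6$. We write $f_k=W_t(n,k)$ and verify the hypothesis of Lemma~\ref{LemAdm} in four ranges of $k$. Constants may depend on $t$, and logarithms are natural.

The first range uses a strict form of Han's entropy inequality \cite{Han}.

\begin{proposition}\label{PropBounded}
For each fixed $k\geq1$, the polynomial $W_{t,n}(x)$ is admissible at $k$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $\nu$ be the law of a set of $r$ independent uniform points in $[0,1]$. Let $p_k$ be the probability that $k$ independent sets with law $\nu$ are pairwise compatible. Lemma~\ref{LemStructure} gives $p_k=G_k\,k!\,(r!)^k/(rk)!>0$. With $V=n^r/r!$, equation \eqref{EqCore} yields
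\[f_k\sim p_k\frac{V^k}{k!}\quad\text{and}\quad f_{k+1}\sim p_{k+1}\frac{V^{k+1}}{(k+1)!}.\]
It suffices to prove that
\begin{equation}\label{EqStrict}
p_{k+1}^{1/(k+1)}<p_k^{1/k}.
\end{equation}
Indeed, if $c$ lies strictly between these numbers and $y=\lfloor cV\rfloor$, then $f_{k+1}\leq\binom y{k+1}$ and $\binom yk\leq f_k$ for large $n$. This gives \eqref{EqAdm}.

Let $(X_1,\ldots,X_{k+1})$ have the law $\nu^{k+1}$ conditioned on pairwise compatibility. Let $d_i$ be the relative entropy of the law of $(X_1,\ldots,X_i)$ with respect to $\nu^i$, and put $d_0=0$. Then $d_{k+1}=-\log p_{k+1}$. Also $d_k\geq-\log p_k$, because $(X_1,\ldots,X_k)$ lies in a set of $\nu^k$-measure $p_k$.

By the chain rule, $\delta_i=d_i-d_{i-1}$ is the expected relative entropy, with respect to $\nu$, of the law of $X_i$ given $X_1,\ldots,X_{i-1}$. Conditioning on more variables cannot decrease this quantity. By exchangeability, $\delta_1\leq\cdots\leq\delta_{k+1}$. Moreover, $\delta_2-\delta_1$ is the mutual information of $X_1$ and $X_2$.

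Suppose $X_1$ and $X_2$ were independent. The pair $(\min X_1,\max X_1)$ has a density in the plane. Choose a Lebesgue density point $(b_0,a_0)$, with $b_0<a_0$, of the set where that density is positive. Small squares immediately southwest and northeast of this point both have positive probability. Hence, with positive probability,
\[\min X_1<\min X_2<\max X_1<\max X_2,\]
contrary to compatibility. So $\delta_1<\delta_2$. It follows that $d_k/k<d_{k+1}/(k+1)$, which proves \eqref{EqStrict}.
\end{proof}

\begin{proposition}\label{PropSparse}
There are constants $K$ and $\varepsilon>0$ such that $W_{t,n}(x)$ is admissible at $k$ whenever $K\leq k\leq\varepsilon n$.
\end{proposition}

\begin{proof}
Choose $\eta$ as in Lemma~\ref{LemLeaves}, small enough that $(r/(r-2\eta))^r\leq2$. Then choose $\varepsilon$ so small that
\[4r\varepsilon\leq1,\qquad4^{tr}(4r\varepsilon)^\eta\leq\frac12,\qquad(1-r\varepsilon)^r\geq\frac12.\]
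Call a core with $k+1$ descents \emph{typical} if it has length at least $(r-\eta)(k+1)$ and has at least $\lambda(k+1)$ leaves.

Since $r(k+1)\leq2r\varepsilon n\leq n/2$, we have
\[\binom n{r(k+1)-D}\leq(4r\varepsilon)^D\binom n{r(k+1)}\qquad(D\geq0).\]
Apply Lemma~\ref{LemLeaves} when $D\leq\eta(k+1)$ and Lemma~\ref{LemCrude} otherwise. The cores that are not typical contribute at most
\[(r(k+1)+1)\left(2\mu^{k+1}2^{-\lambda(k+1)/8}+2^{-(k+1)}\right)\binom n{r(k+1)}\]
to the sum \eqref{EqCore} for $f_{k+1}$. On the other hand, $f_{k+1}\geq G_{k+1}\binom n{r(k+1)}$. By \eqref{EqMu}, the typical cores contribute at least $f_{k+1}/2$ once $k$ is large.

A typical core has length $m+r$, where $(r-2\eta)k\leq m\leq rk$. Deleting one of its leaves gives a core of length $m$ with $k$ descents, and there are $m+1$ ways to insert a leaf into such a core. Thus the number of typical cores of length $m+r$ is at most
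\[\frac{m+1}{\lambda(k+1)}N(k,m)\leq4\mu N(k,m).\]
Furthermore,
\[\binom n{m+r}\leq\left(\frac nm\right)^r\binom nm\leq2\left(\frac n{rk}\right)^r\binom nm.\]
Put $Q=\mu(n/(rk))^r$, and note that $Q\geq4$. Summing over $m$ and using \eqref{EqCore}, we obtain
\[f_{k+1}\leq16Qf_k.\]

Take $y=k+\lceil32Q(k+1)\rceil$. The first term in \eqref{EqAdm2} is then at most $f_k/2$. For large $k$, we have $y\leq33Qk$, so
\[\binom yk\leq(ey/k)^k\leq(90Q)^k.\]
Finally, $f_k\geq G_k(n-rk)^{rk}/(rk)!$. Stirling's formula and \eqref{EqMu} give
\[f_k^{1/k}\geq(1-o(1))(1-r\varepsilon)^re^rQ,\]
where the $o(1)$ term depends only on $k$. Since $e^r>400$, the right side exceeds $180Q$ for large $k$. Hence $\binom yk\leq f_k/2$, and \eqref{EqAdm2} holds.
\end{proof}

For the third range, we need a standard two-variable form of Fekete's lemma.

\begin{lemma}\label{LemLimit}
For each $\kappa\in(0,1)$, there is a real number $\phi$ such that $n^{-1}\log W_t(n,k)\to\phi$ whenever $n\to\infty$ and $k/n\to\kappa$.
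\end{lemma}

\begin{proof}
Let
\[\phi=\lim_{\delta\downarrow0}\sup\{n^{-1}\log W_t(n,k):|k/n-\kappa|\leq\delta\}.\]
This is finite by Lemma~\ref{LemCrude}, and it bounds the upper limit in question.

Fix $0<\delta<\min\{\kappa,1-\kappa\}$. Choose $n_1,k_1$ with $|k_1/n_1-\kappa|\leq\delta^2$ and $\log W_t(n_1,k_1)\geq(\phi-\delta)n_1$. Let $q=\lfloor(1-\delta)n/n_1\rfloor$. Then
\[n-qn_1=\delta n+O(1)\quad\text{and}\quad|k-qk_1-\delta\kappa n|\leq\delta^2n+o(n),\]
so $0\leq k-qk_1<n-qn_1$ for large $n$. By Lemma~\ref{LemFree}, direct sums preserve $t$-stack-sortability and add descent numbers. Together with \eqref{EqNarayana}, this gives
\[W_t(n,k)\geq W_t(n_1,k_1)^q\,W_t(n-qn_1,k-qk_1)\geq W_t(n_1,k_1)^q.\]
The lower limit is therefore at least $(1-\delta)(\phi-\delta)$. Let $\delta\to0$.
\end{proof}

\begin{proposition}\label{PropDense}
Fix $\varepsilon>0$. For all sufficiently large $n$, the polynomial $W_{t,n}(x)$ is admissible at every $k$ with $\varepsilon n\leq k\leq n/2$.
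\end{proposition}

\begin{proof}
We begin with an inequality for the numbers in Theorem~\ref{ThmGamma}. Take a permutation counted by $\gamma_{n,j}$, and insert a free entry with one of the values $2,\ldots,n+1$. The result is counted by $\gamma_{n+1,j}$. Its first entry, its $j$ descent tops, and its $j$ descent bottoms are distinct, and none of them is the inserted entry. Therefore
\begin{equation}\label{EqGammaGrowth}
n\gamma_{n,j}\leq(n-2j)\gamma_{n+1,j}.
\end{equation}

Suppose the proposition is false. Choose a sequence of exceptional pairs $(n,k)$ with $n\to\infty$ and $k/n\to\kappa\in[\varepsilon,1/2]$. Let $\phi$ be as in Lemma~\ref{LemLimit}. By Theorem~\ref{ThmGamma},
\begin{equation}\label{EqExpand}
f_{k+1}=\sum_j\gamma_{n,j}\binom{a+i}{i},\qquad\text{where }i=k+1-j\text{ and }a=n-1-2j-i.
\end{equation}
The ratio of a nonzero term here to the corresponding term for $f_k$ is $(a+1)/i$, interpreted as $\infty$ if $i=0$. The terms smaller than $f_{k+1}/n^2$ contribute at most $f_{k+1}/n$. Among the other terms, choose one that maximizes this ratio. For this choice of $j$,
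\begin{equation}\label{EqRatio}
\left(1-\frac1n\right)\frac{f_{k+1}}{f_k}\leq\frac{a+1}{i}.
\end{equation}
Pass to a subsequence on which $j/n\to p$, $i/n\to u$, and $a/n\to v$. Then
\[p+u=\kappa\quad\text{and}\quad2p+u+v=1.\]

Fix $h>0$, and put $H=\lfloor hn\rfloor$ and $I=\lfloor\kappa H\rfloor$. Iterating \eqref{EqGammaGrowth} gives
\[\gamma_{n+H,j}\geq\gamma_{n,j}\,n^H\frac{(a+i)!}{(a+i+H)!}.\]
Using Theorem~\ref{ThmGamma} again, we find that
\begin{align*}
W_t(n+H,k+1+I)&\geq\gamma_{n+H,j}\binom{a+i+H}{i+I}\\
&\geq\gamma_{n,j}\binom{a+i}{i}\left(\frac n{i+I}\right)^I\left(\frac n{a+H-I}\right)^{H-I}.
\end{align*}
By Lemma~\ref{LemLimit}, the logarithm of the left side is $(1+h)\phi n+o(n)$. By our choice of $j$, the logarithm of $\gamma_{n,j}\binom{a+i}i$ is $\phi n+o(n)$. Hence
\[\phi\geq-\kappa\log(u+\kappa h)-(1-\kappa)\log(v+(1-\kappa)h).\]
Letting $h\to0$ shows that $u,v>0$. With $\rho=v/u$, it also gives
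\begin{equation}\label{EqPhi}
\phi\geq\kappa\log\rho-\log v=\kappa\log\rho+\log(1+1/\rho)-\log(1-2p).
\end{equation}

Define $g(z)=\log z+(1+z)\log(1+1/z)$ for $z>0$, so that
\[\log\binom{\lfloor(1+z)k\rfloor}{k}=kg(z)+o(k).\]
We claim that $\kappa g(\rho)<\phi$. Since $\kappa(1+\rho)=1+p(\rho-1)$, inequality \eqref{EqPhi} yields
\[\phi-\kappa g(\rho)\geq-\log(1-2p)-p(\rho-1)\log(1+1/\rho)\geq2p-p.\]
This proves the claim when $p>0$. If $p=0$, then $\rho=(1-\kappa)/\kappa$, and
\[\kappa g(\rho)=-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)>0.\]
By \eqref{EqNarayana}, $\phi$ is at least twice this number. The claim holds in this case too.

Choose $\rho'>\rho$ with $\kappa g(\rho')<\phi$, and let $y=\lfloor(1+\rho')k\rfloor$. Then $\binom yk=o(f_k)$, while \eqref{EqRatio} gives
\[\frac{k+1}{y-k}f_{k+1}\leq\left(\frac{\rho}{\rho'}+o(1)\right)f_k.\]
Thus \eqref{EqAdm2} eventually holds along our subsequence, which is a contradiction.
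\end{proof}

\begin{proposition}\label{PropUpper}
If $n\geq7$ and $n/2\leq k\leq n-2$, then $W_{t,n}(x)$ is admissible at $k$.
\end{proposition}

\begin{proof}
If $k=n-2$, then $f_{k+1}=1$ and $f_k\geq\binom n2$, so \eqref{EqAdm} holds with $y=n-1$.

Suppose $k\leq n-3$. The ratio of a nonzero term in \eqref{EqExpand} to the corresponding term for $f_k$ is
\[\frac{n-1-k-j}{k+1-j}\leq\frac{n-1-k}{k+1}.\]
With $y=n$, the first term in \eqref{EqAdm2} is therefore at most $f_k-f_k/(n-k)$. It remains to check that $f_k\geq(n-k)\binom nk$. By \eqref{EqNarayana}, it suffices to show that $\binom nl\geq n(l+1)$, where $l=n-1-k$ lies in $[2,n/2]$. For $l=2$, this holds because $n\geq7$. For $l\geq3$, we have $\binom nl\geq\binom n3\geq n(n/2+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLarge}]
Take $K$ and $\varepsilon$ from Proposition~\ref{PropSparse}. Apply Proposition~\ref{PropBounded} to the finitely many $k<K$, and apply Propositions~\ref{PropDense} and~\ref{PropUpper} to all $k\geq\varepsilon n$. For sufficiently large $n$, the polynomial $W_{t,n}(x)$ is then admissible at every $k\in[n-2]$. Lemma~\ref{LemAdm} completes the proof.
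\end{proof}

\section{Conjectures and Open Problems}\label{Sec:Open}

We expect that Theorem~\ref{ThmLarge} has no exceptions.

\begin{conjecture}\label{ConjAll}
One can take $n_0(t)=1$ for every $t$.
\end{conjecture}

The proof of the deletion lemma shows where the restriction $t\leq4$ comes from. The hooks of the second pass and the arcs of the third pass both refer to positions in $s^2(\sigma)$, so one of each can be deleted without moving the rest. The resulting displacement is absorbed by regions in the first pass and by weightings in the fourth. We do not know how to carry it through an additional pass. A different approach to Conjecture~\ref{ConjAll} would begin with the following problem.

\begin{problem}
Find an explicit upper bound for $n_0(t)$.
\end{problem}

Our complexes are built from colexicographic initial segments, so inclusion of faces has no direct meaning for permutations. By contrast, Lemma~\ref{LemStructure} describes the full cores by a condition on pairs of sets. Recall that a simplicial complex is \emph{flag} if all of its minimal nonfaces have two elements.

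\begin{problem}
Determine whether $W_{t,n}(x)$ is always the $f$-polynomial of a flag complex.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BellSkandera}
J. Bell and M. Skandera, Multicomplexes and polynomials with real zeros. \emph{Discrete Math.}, {\bf 307} (2007), 668--682.

\bibitem{BonaSimplicial}
M. B\'ona, A simplicial complex of 2-stack sortable permutations. \emph{Adv. Appl. Math.}, {\bf 29} (2002), 499--508.

\bibitem{BonaSurvey}
M. B\'ona, A survey of stack-sorting disciplines. \emph{Electron. J. Combin.}, {\bf 9}(2) (2003), \#A1.

\bibitem{BonaSymmetry}
M. B\'ona, Symmetry and unimodality in $t$-stack sortable permutations. \emph{J. Combin. Theory Ser. A}, {\bf 98} (2002), 201--209.

\bibitem{BrandenActions}
P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials. \emph{European J. Combin.}, {\bf 29} (2008), 514--531.

\bibitem{BrandenPolya}
P. Br\"and\'en, On linear transformations preserving the P\'olya frequency property. \emph{Trans. Amer. Math. Soc.}, {\bf 358} (2006), 3697--3716.

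\bibitem{DefantCounting}
C. Defant, Counting 3-stack-sortable permutations. \emph{J. Combin. Theory Ser. A}, {\bf 172} (2020), 105209.

\bibitem{DefantPostorder}
C. Defant, Postorder preimages. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 19}(1) (2017).

\bibitem{Gasharov}
V. Gasharov, On the Neggers--Stanley conjecture and the Eulerian polynomials. \emph{J. Combin. Theory Ser. A}, {\bf 82} (1998), 134--146.

\bibitem{Han}
T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations. \emph{Inform. and Control}, {\bf 36} (1978), 133--156.

\bibitem{Katona}
G. O. H. Katona, A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

\bibitem{Kesten}
H. Kesten, On the number of self-avoiding walks. \emph{J. Math. Phys.}, {\bf 4} (1963), 960--969.

\bibitem{Knuth}
D. E. Knuth, \emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}. Addison-Wesley, 1968.

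\bibitem{Kruskal}
J. B. Kruskal, The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, University of California Press, 1963, 251--278.

\bibitem{MuWelker}
L. Mu and V. Welker, On a question about real rooted polynomials and $f$-polynomials of simplicial complexes. arXiv:2503.24076.

\bibitem{West}
J. West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}. Ph.D. thesis, MIT, 1990.

\end{thebibliography}

\end{document}
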